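\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title[Partially convex viscosity solutions]{Partially convex viscosity solutions of the special Lagrangian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove interior Hessian estimates for viscosity solutions of the special Lagrangian equation with subcritical phase below $\pi/2$, when the Hessian lower bound of Mooney and Shankar holds only for the average of the $k$ smallest eigenvalues. We determine exactly which $k$ are allowed; every $k\le(n+1)/2$ is. The estimate has optimal exponential dependence, and in dimensions three and four the solutions are analytic. We also find, for every $n\ge3$ and every phase, all matrices $A$ such that $D^2u\ge A$ forces analyticity. Liouville theorems follow.
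\end{abstract}

\maketitle

\section{Introduction}

We study continuous viscosity solutions, in dimension $n\ge3$, of the special Lagrangian equation
\begin{equation}\label{eq}
F(D^2u):=\sum_{i=1}^n\tan^{-1}\lambda_i=\Theta .
\end{equation}
Here $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $D^2u$, and $|\Theta|<n\pi/2$. For $C^{1,1}$ solutions, the gradient graph is calibrated and hence area minimizing \cite{HL}.

\smallskip
Solutions are analytic if $|\Theta|\ge(n-2)\pi/2$ \cite{WY2}, or if they are convex \cite{CWY,CSY}. At subcritical phases they can fail to be $C^{1,1}$ \cite{NV,WY1}, or even $C^1$ \cite{MSa}. For
\begin{equation}\label{theta}
-(n-2)\frac\pi2<\Theta<\frac\pi2,\qquad \theta:=\frac{\pi/2-\Theta}{n-1},
\end{equation}
Mooney and Shankar \cite[Theorem 1.1]{MS} proved analyticity and an exponential Hessian estimate when $u+\frac12\tan(\theta)|x|^2$ is convex. They also showed that the constant $\tan\theta$ cannot be increased.

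\smallskip
In this paper, we keep their constant and ask how much of the convexity is needed. Let $P_k(M)$ be the sum of the $k$ smallest eigenvalues of $M$. A continuous function $U$ is \emph{$k$-plurisubharmonic} if $P_k(D^2U)\ge0$ in the viscosity sense. Equivalently, its mollifications satisfy this inequality, or $U$ is subharmonic on every affine $k$-plane \cite{HL2}. The case $k=1$ is convexity, and the condition weakens as $k$ grows.

\begin{thm}[Regularity]\label{thm:reg}
Let $\Theta,\theta$ be as in \eqref{theta}, and let $k$ be an integer with
\begin{equation}\label{range}
1\le k\le n-1,\qquad \Theta\le(n-2k+2)\frac\pi2 .
\end{equation}
Let $u$ be a bounded viscosity solution of \eqref{eq} in $B_1\subset\re^n$ such that
\begin{equation}\label{hyp}
u+\tfrac12\tan(\theta)|x|^2\ \text{ is $k$-plurisubharmonic.}
\end{equation}
Then $u\in C^{1,1}_{loc}(B_1)$, and
\begin{equation}\label{est}
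\|D^2u\|_{L^\infty(B_{1/2})}\le e^{C(n,\Theta)(1+\osc_{B_1}u)} .
\end{equation}
Moreover, $u$ is analytic outside a closed set of Hausdorff dimension at most $n-5$. This set is empty if $n\le4$, or if $D^2u\ge-\tan(\vartheta)I$ for some $0<\vartheta<(\pi-\Theta)/n$. In these cases we have, for $j\ge2$,
\begin{equation}\label{higher}
|D^ju(0)|\le e^{C_j(1+\osc_{B_1}u)},
\end{equation}
where $C_j$ depends only on $j,n,\Theta$ (and $\vartheta$).
\end{thm}

Since $\theta<(\pi-\Theta)/n$, the case $k=1$ is the theorem of \cite{MS}. Condition \eqref{range} holds for all $k\le(n+1)/2$. For example, in dimension three the assumption $\lambda_3\ge-\tan\theta$ is replaced by $\lambda_2+\lambda_3\ge-2\tan\theta$, at every subcritical phase. No semi-convexity is assumed in \eqref{est}.

The constant in \eqref{hyp} and the exponential dependence in \eqref{est} are optimal by \cite[Theorems 1.2 and 1.3]{MS}. The range of $k$ is optimal as well.

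\begin{thm}[Sharpness of assumptions]\label{thm:ex}
Let $\Theta$ be as in \eqref{theta}, and suppose that $1\le k\le n$ violates \eqref{range}. Then \eqref{eq} has a $k$-plurisubharmonic viscosity solution in $B_1$ which is Lipschitz, is not $C^1$, and has non-minimal gradient graph.
\end{thm}

A second way to relax the hypothesis of \cite{MS} is to let the lower bound depend on the direction. Here we have a complete answer for all phases.

\begin{thm}[Anisotropic lower bounds]\label{thm:A}
Let $|\Theta|<n\pi/2$, let $A$ be a symmetric matrix with eigenvalues $a_1\ge\dots\ge a_n$, and define
$$
\mathcal S:=\Big\{b\in\re^{n-1}:\ b_i\ge a_{i+1}\text{ for all }i,\quad \frac\pi2+\sum_i\tan^{-1}b_i\ge\Theta\Big\}.
$$
If $\mathcal S$ is convex, then every bounded viscosity solution of \eqref{eq} in $B_1$ with $D^2u\ge A$ is analytic and satisfies \eqref{higher}, with $C_j=C(j,n,\Theta,A)$. If $\mathcal S$ is not convex, then there is such a solution which is Lipschitz and not $C^1$.
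\end{thm}

For $\Theta<\pi/2$, the criterion reduces to $\sum_{i\ge2}\tan^{-1}a_i\ge\Theta-\pi/2$. This is the borderline form of the $\mathcal C$-subsolution condition of \cite{Sz}. The choice $A=-\tan(\theta)I$ gives \cite[Theorem 1.1]{MS}, and $A=0$ gives the regularity theorem of \cite{CSY}.

\begin{thm}[Liouville]\label{thm:liou}
Let $u$ be a viscosity solution of \eqref{eq} on $\re^n$. Assume either \eqref{theta}, \eqref{range} and \eqref{hyp} with $n\le4$, or that $D^2u\ge A$ with $\mathcal S$ convex. Then $u$ is a quadratic polynomial.
\end{thm}

One question is left open. For $n\ge5$ and $k\ge2$, we do not know whether the exceptional set in Theorem \ref{thm:reg} is always empty. A Hessian bound alone cannot decide this, because Bhattacharya, Orriols and Skorobogatova \cite{BOS} found a singular $C^{1,1}$ solution in $\re^5$.

\smallskip
Among related results, Fan \cite{Fan} proved smoothness of certain semi-convex solutions that are assumed to lie in $C^{1,\alpha}$, $\alpha>1/3$, and in a suitable Sobolev space. Hessian estimates for smooth solutions under other eigenvalue constraints appear in \cite{D,Fu}. The threshold $(\pi-\Theta)/n$ comes from the constant rank and Liouville theorems of Ogden and Yuan \cite{OY}.

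\smallskip
As in \cite{CSY,MS}, we rotate the gradient graph. To see that the rotation is still a solution, we combine the mollification of \cite{CSY} with the treatment of vertical test planes in \cite{MS}. For Theorem \ref{thm:reg} we must first prove semi-convexity. We do so using the method of Ishii and Lions \cite{IL} (see \cite{LW} for another use of it on \eqref{eq}) and Alberti's rank one theorem.

\smallskip
The main difficulty is that the constant rank argument of \cite{MS} is no longer available. The natural candidate for a supersolution is $\lambda_2+\dots+\lambda_n+(n-1)\tan\theta$, but its Laplacian contains a commutator with the wrong sign. An inequality of Korn type shows that the two matrices in the commutator are nearly proportional in $L^2$. This yields a curvature estimate, which in turn produces a supersolution. We then run a Harnack chain, following \cite{MS,D}, along a gradient flow line of a convex function. Such lines are short by a theorem of Manselli and Pucci.

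\smallskip
Section \ref{sec:prelim} contains the tools common to both regularity theorems. Theorem \ref{thm:reg} is proved in Section \ref{sec:reg}. Section \ref{sec:A} treats the regularity part of Theorem \ref{thm:A} and the Liouville theorem. The singular solutions are constructed in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

We apply $F$ and $P_k$ to symmetric matrices of any size, and we identify vectors with diagonal matrices. We write
$$
F_-(M):=\sum_{i\ge2}\tan^{-1}\lambda_i(M),\qquad L:=\osc_{B_1}u .
$$
The letters $c,C$ denote positive \emph{universal} constants. These depend only on $n,\Theta$, and on $A$ or $\vartheta$ when those are part of the hypotheses.

\subsection{Rotation}
Suppose that $D^2u\ge-KI$ in $B_1$, with $K\ge0$ universal, and fix $0<\phi<\pi/2-\tan^{-1}K$. Then $U:=u\sin\phi+\frac12|x|^2\cos\phi$ is uniformly convex. The Legendre transform $U^*$ of $U|_{\overline{B_{3/4}}}$ is a convex $C^{1,1}$ function on $\re^n$, and the Lipschitz map $x(p):=DU^*(p)$ inverts $\pd U$. The rotation of $u$ is
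$$
\bar u(p):=\frac{\frac12|p|^2\cos\phi-U^*(p)}{\sin\phi},\qquad p\in\pd U(B_{3/4}).
$$
We use the following facts from \cite{CSY} and \cite[Proposition 2.2]{MS}. The gradient graph of $\bar u$ is that of $u$, turned down by the angle $\phi$. The \emph{angles}
$$
\theta_i:=\tan^{-1}\lambda_i(D^2\bar u)+\phi
$$
lie in $[-\tan^{-1}K,\pi/2]$. They equal $\tan^{-1}\lambda_i(D^2u)$ wherever $u$ is twice differentiable. A quadratic with Hessian less than $\cot(\phi)I$ which touches $\bar u$ is the rotation of a quadratic which touches $u$ from the same side. Throughout the paper,
$$
w:=\pi/2-\theta_1\ge0 .
$$

\begin{lem}[Solution preservation]\label{lem:rot}
Let $u$ be a semi-convex viscosity solution of \eqref{eq} whose mollifications satisfy $F_-(D^2u_\ep)\ge\Theta-\pi/2$. Then $F(D^2\bar u)=\Theta-n\phi$ in the viscosity sense.
\end{lem}

\begin{proof}
Let $Q$ be a quadratic touching $\bar u$. If $D^2Q<\cot(\phi)I$, we rotate back and use the equation for $u$. When $Q$ touches from below, we can reduce to this case by subtracting a small multiple of the squared distance to the contact point.

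It remains to consider $Q$ touching from above with $\tan^{-1}\lambda_1(D^2Q)\ge\pi/2-\phi$. The rotations of $u_\ep$ converge locally uniformly to $\bar u$, and they satisfy $F_-\ge\Theta-\pi/2-(n-1)\phi$. Since $F_-$ is degenerate elliptic, $D^2Q$ satisfies this inequality too. Adding the two inequalities gives $F(D^2Q)\ge\Theta-n\phi$.
\end{proof}

\subsection{The rotated graph}
Let $v$ be a smooth solution of $F(D^2v)=\Theta-n\phi$, with angles $\theta_i$ defined as above. On its gradient graph we have the metric $g=I+(D^2v)^2$ and the Laplacian $\Delta_g=g^{ab}\pd_{ab}$. Diagonalize $D^2v$ at a point, with eigenvalues $\mu_i$, and let $e_i$ be the corresponding orthonormal tangent frame. The second fundamental form $h_{ija}=\langle \mathrm{II}(e_i,e_j),Je_a\rangle$ is symmetric and trace free. Differentiating the equation twice gives
\begin{equation}\label{twice}
\Delta_gv_{ii}=2(1+\mu_i^2)\sum_{j,a}\mu_jh_{ija}^2 .
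\end{equation}
Together with the formula for the derivatives of a spectral function, this gives, for smooth $f$,
\begin{equation}\label{spectral}
\nabla_a\sum_if(\theta_i)=\sum_if'(\theta_i)h_{iia},\qquad
\Delta_g\sum_if(\theta_i)=\sum_{i,j,a}c_{ij}h_{ija}^2 .
\end{equation}
Here $c_{ij}=(f'(\theta_i)-f'(\theta_j))\cot(\theta_i-\theta_j)$, which is read as $f''(\theta_i)$ if $\theta_i=\theta_j$.

\smallskip
In each theorem, the hypothesis on $u$ becomes a closed condition on $D^2\bar u$ that is preserved when the Hessian increases. It holds for the rotations of $u_\ep$. Conditions of this kind can be read in the viscosity sense, so they pass to locally uniform limits.

Let $\M$ be the class of $C^{1,1}$ solutions of $F(D^2v)=\Theta-n\phi$ whose angles lie in $[-\tan^{-1}K,\pi/2]$ and which satisfy this condition almost everywhere. The class is closed under translations, quadratic rescalings and locally uniform limits. We recall three standard facts.
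\begin{enumerate}
\item[(R1)] If $v_j\to v$ in $\M$ and $v$ is smooth near a point, then the convergence is smooth near that point \cite{S}.
\item[(R2)] Each $v\in\M$ is analytic outside a closed set of dimension at most $n-5$, which is empty for $n\le4$ \cite[Theorem 3.9]{Dim}, \cite[Theorem 1.1]{BOS}. In particular, the regular set of $v$ in a connected domain is connected.
\item[(R3)] If some member of $\M$ is singular, then $\M$ contains a non-quadratic \emph{cone}. By this we mean a $2$-homogeneous function on $\re^n$ that is smooth off a proper subspace $V$, and whose Hessian is invariant under translations along $V$. This is Federer's dimension reduction \cite[Appendix A]{Si}.
\end{enumerate}
If no member of $\M$ is singular, then (R1) and compactness give universal interior bounds for $D^jv$, $j\ge2$. By scaling, entire members of $\M$ are then quadratic.

\subsection{Harnack chains}
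The Hessian estimates will follow from
\begin{equation}\label{goal}
w\ge e^{-C(1+L)}\quad\text{a.e. in }\pd U(B_{1/8}).
\end{equation}
Indeed, \eqref{goal} gives $D^2U^*\ge e^{-C(1+L)}I$ on this open set. Hence $u\in C^{1,1}(B_{1/8})$ with $|D^2u|\le e^{C(1+L)}$, and \eqref{est} follows by covering. The map $x(p)$ is then locally bi-Lipschitz, and $u$ is analytic wherever $\bar u$ is. If $\bar u$ has universal derivative bounds, we obtain \eqref{higher} by differentiating
$$
D^2u=(\sin\phi\,I+\cos\phi\,D^2\bar u)(\cos\phi\,I-\sin\phi\,D^2\bar u)^{-1}.
$$

\begin{lem}\label{lem:curve}
There is a set $E\subset\pd U(B_{1/8})$ with $|E|\ge c$ on which $w\ge c/(1+L)$. Any $p_0\in\pd U(B_{1/8})$ can be joined to any point of $E$ by a curve in $\pd U(B_{3/8})$ of length at most $C(1+L)$.
\end{lem}

\begin{proof}
Convexity gives $|\pd U|\le C(1+L)$ in $B_{3/4}$, so the measure $\Delta U$ has mass at most $C(1+L)$ in $B_{1/8}$. Thus $u$ is twice differentiable, with $\lambda_1\le C(1+L)$, on half of $B_{1/8}$. Let $E$ be the image of this set under $DU$. Since $x(p)$ is Lipschitz, $|E|\ge c$.

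Given $DU(z)\in E$, solve $\dot p=z-x(p)$ starting from $p_0$. This is the gradient flow of the convex function $U^*(p)-z\cdot p$, so it converges to the unique minimizer $DU(z)$. The speed $|z-x(p)|$ is nonincreasing, so $x(p)$ stays in $B_{3/8}$. Finally, a bounded gradient flow line of a convex function on $\re^n$ has length at most $C(n)$ times its diameter \cite{MP,DDDL}.
\end{proof}

\begin{lem}\label{lem:chain}
Suppose that a continuous function $\rho$ on $\pd U(B_{1/2})$ satisfies $cw^2\le\rho\le Cw$ a.e. Assume either that $\rho\in C^2$ and $\Delta_g\rho\le C(|\nabla\rho|+\rho)$ a.e., or that $g$ is smooth and $\Delta_g\rho\le C|\nabla\rho|$ in the viscosity sense. Then \eqref{goal} holds.
\end{lem}

\begin{proof}
Balls of a universal radius $4r$ centered in $\pd U(B_{3/8})$ lie in $\pd U(B_{1/2})$, and $g$ is uniformly elliptic. We apply the weak Harnack inequality (\cite[Theorem 9.22]{GT}, or \cite{KS} in the viscosity case) in $C(1+L)$ successive balls along the curve of Lemma \ref{lem:curve}. For a universal $q>0$ and all $p\in E$, this gives
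$$
\int_{B_r(p)}\rho^q\le e^{C(1+L)}\rho(p_0)^q .
$$
The set $E$ is covered by $C(1+L)^n$ such balls, and $\int_E\rho^q\ge c(1+L)^{-2q}$. Hence $\rho(p_0)\ge e^{-C(1+L)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:reg} (Regularity)}\label{sec:reg}

In this section we assume \eqref{theta} and \eqref{range}, and we write $t:=\tan\theta$.

\subsection{Two bounds on the eigenvalues}

\begin{lem}\label{lem:alg}
{\rm(a)} If $b\in\re^{n-1}$ and $P_k(b)\ge-kt$, then $F(b)\ge\Theta-\pi/2$. Equality holds only for $b=(-t,\dots,-t)$.

{\rm(b)} If an $n\times n$ matrix satisfies $P_k(M)\ge-s$ with $s\ge0$, and $F(M)\le\Theta$, then $M\ge-C(1+s)I$.
\end{lem}

\begin{proof}
(a) Put $m=n-1$, so that $\Theta-\pi/2=-m\theta$. Let $y\ge-t$ be the $k$-th smallest entry of $b$. The claim is clear if $k=1$ or $y=-t$, so we assume otherwise.

Lower the $m-k+1$ largest entries to $y$. Then minimize $\sum\tan^{-1}x_i$ over the other $k-1$ entries, subject to $x_i\le y$ and $y+\sum x_i\ge-kt$. At a minimizer the last constraint is an equality, so some entries are less than $y$. By the Lagrange multiplier rule, these entries have equal absolute values.

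None of them is positive. Otherwise $y>0$, and since the total is negative, two of them are opposite. Replacing that pair by zeros gives another minimizer. All of its entries below $y$ must vanish, which contradicts the negativity of the total.

Thus, for some $1\le j\le k-1$ and $r>0$, the minimizer has $j$ entries equal to $-t-(k-j)r$, and the rest equal to $y=jr-t$. Therefore
$$
F(b)\ge q(r):=(m-j)\tan^{-1}(jr-t)-j\tan^{-1}\big(t+(k-j)r\big).
$$
The derivative $q'$ has the sign of
$$
(m-j)\big(1+(t+(k-j)r)^2\big)-(k-j)\big(1+(jr-t)^2\big).
$$
This polynomial has degree at most two, a nonnegative constant term and a positive linear term. So $q$ either increases, or increases and then decreases. It follows that $q(r)>\min\{q(0),q(\infty)\}$. Now $q(0)=-m\theta$, and by \eqref{range},
$$
q(\infty)=(m-2j)\pi/2\ge(n-2k+1)\pi/2\ge-m\theta .
$$

(b) We may assume $k\ge2$. Let $R$ be the $k$-th smallest eigenvalue. Since $\lambda_n\ge-s-(k-1)R$, it suffices to bound $R$ from above. Suppose that $R\ge n(1+s)$. We have
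$$
\Theta\ge(n-2k+2)\frac\pi2-\frac{n-k+1}R+\sum_{i>n-k+1}\Big(\frac\pi2+\tan^{-1}\lambda_i\Big).
$$
If $\Theta<(n-2k+2)\pi/2$, this gives $R\le C$. In the remaining case, $\Theta<\pi/2$ forces $k-1\ge\max\{2,n-k+1\}$. The last sum is at least $\pi/2$ if one of its eigenvalues is nonnegative. If not, it is at least $(k-1)\tan^{-1}\frac{k-1}{R+s}$ by Jensen's inequality. Both quantities exceed $(k-1)/R$, a contradiction.
\end{proof}

\subsection{Semi-convexity}

\begin{prop}\label{prop:semi}
Every viscosity solution of \eqref{eq} satisfying \eqref{hyp} has $D^2u\ge-KI$, with $K$ universal.
\end{prop}

\begin{proof}
\textbf{Step 1 (Lipschitz bound).} Let $v$ be such a solution near $\overline{B_1}$, with $|v|\le N$ and $N\ge1$. Fix $z\in B_{1/2}$, put $\omega(r)=r-r^2/8$, and consider
$$
v(x)-v(y)-\Lambda\,\omega(|x-y|)-32N|y-z|^2,\qquad x,y\in\overline{B_1}.
$$
Suppose that $\Lambda\ge11N$ and that the maximum is positive. Then it is attained at interior points $x\ne y$. Since $\omega''=-1/4$, the theorem of sums \cite[Theorem 3.2]{CIL} gives matrices $X\le Y$ with
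$$
P_k(X)\ge-kt,\qquad F(Y-64NI)\le\Theta,\qquad \lambda_n(X)\le-\Lambda/8 .
$$
Lemma \ref{lem:alg}(b), applied to $X-64NI$, shows that $\Lambda\le CN$. For larger $\Lambda$ the maximum is nonpositive. Taking $y=z$, we find that $v$ is $CN$-Lipschitz in $B_{1/2}$. After rescaling, for $B_r(z)\subset B_1$,
\begin{equation}\label{lip}
\operatorname{Lip}_{B_{r/2}(z)}v\le C\Big(r+r^{-1}\sup_{B_r(z)}|v|\Big).
\end{equation}

\textbf{Step 2 (bound by the $L^1$ norm).} Let $z$ maximize $(1-|z|)^n|v(z)|$, and put $r=(1-|z|)/2$. Then $|v|\le2^n|v(z)|$ in $B_r(z)$. If $|v(z)|\ge1$, then \eqref{lip} gives $|v|\ge|v(z)|/2$ in $B_{cr}(z)$. In either case,
\begin{equation}\label{L1}
\sup_{B_{1/2}}|v|\le C\big(1+\|v\|_{L^1(B_1)}\big).
\end{equation}

\textbf{Step 3 (the Hessian measure).} For each orthogonal projection $\Pi$ of rank $k$, the distribution $\tr(\Pi D^2u)+kt$ is nonnegative. Since $k\le n-1$, these projections span the symmetric matrices. Hence $D^2u$ is a measure.

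At almost every point, $u$ therefore has a second order Taylor polynomial $Q$ in the $L^1$ sense, and $D^2Q$ is the density of the absolutely continuous part of $D^2u$ \cite[Section 6.4]{EG}. Subtract the affine part of $Q$ and rescale quadratically. The rescalings converge in $L^1_{loc}$, and by \eqref{lip} and \eqref{L1} they converge locally uniformly. So $Q$ satisfies \eqref{eq} and \eqref{hyp}, and Lemma \ref{lem:alg}(b) gives $D^2Q\ge-KI$.

The singular part of $D^2u$ has polar density of rank one, by Alberti's theorem \cite{A}. This density is symmetric and satisfies $P_k\ge0$, so it is nonnegative.
\end{proof}

We may now rotate. The mollifications of $u$ satisfy \eqref{hyp}, so Lemma \ref{lem:alg}(a), applied to $(\lambda_2,\dots,\lambda_n)$, verifies the hypothesis of Lemma \ref{lem:rot}. Thus $\bar u\in\M$, where $\M$ is defined by the condition
$$
\sum_{i>n-k}\tan\theta_i\ge-kt,\qquad\text{with }\tan(\pi/2)=+\infty .
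$$

\subsection{A differential inequality}
Let $v\in\M$, and put $\psi_i:=\theta_i+\theta$ for $i\ge2$. The equation says that $w=\sum_{i\ge2}\psi_i$. If $w=0$, then all $\psi_i$ vanish by Lemma \ref{lem:alg}(a), applied with any infinite $\tan\theta_i$ replaced by a large number. By compactness, the $\psi_i$ are small when $w$ is small.

We work at regular points where $w$ is small, so that $\theta_1$ is simple. Let $\Psi$ be the symmetric endomorphism of $e_1^\perp$ with $\Psi e_i=\psi_ie_i$. It depends smoothly on the tangent plane. Define
$$
\ell:=\sum_{i\ge2}(\tan\theta_i+t),\qquad \rho:=\ell+|\Psi|^4 .
$$
Since $k\le n-1$, we have $\ell\ge0$. Taylor expansion gives $w=\ell\cos^2\theta+t|\Psi|^2+O(|\Psi|^3)$. Hence
\begin{equation}\label{comp}
c(\ell+|\Psi|^2)\le w\le C(\ell+|\Psi|^2),\qquad cw^2\le\rho\le Cw .
\end{equation}
A prime on a tensor will denote the components with all indices at least $2$. We also write $S:=(h_{1ij})_{i,j\ge2}$.

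\begin{lem}\label{lem:ineq}
At regular points where $w$ is universally small,
\begin{equation}\label{ineq}
\Delta_g\ell\le C|\nabla\ell|^2-c|h'|^2-c|\Psi|^2|S|^2+C|\Psi S-S\Psi|^2 .
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{spectral} with $f=\tan+\,t$ near $-\theta$, and $f=0$ near $\pi/2$. For $i,j\ge2$, writing $\lambda_i=\tan\theta_i$, we have
$$
c_{ij}=(\lambda_i+\lambda_j)(1+\lambda_i\lambda_j)\le-c,\qquad
c_{1j}=-(1+\lambda_j^2)\tan(\theta_j+w),\qquad c_{11}=0 .
$$
We sort the terms of \eqref{spectral} by the number of indices equal to $1$. The terms with none contribute at most $-c|h'|^2$.

The terms with one such index give $\sum_{i,j\ge2}(c_{ij}+c_{1i}+c_{1j})h_{1ij}^2$. Since $\tan(\theta_j+w)\ge\lambda_j+w$,
$$
c_{ij}+c_{1i}+c_{1j}\le-(\lambda_i+\lambda_j)(\lambda_i-\lambda_j)^2-2w\le C(\psi_i-\psi_j)^2-c|\Psi|^2 .
$$
This accounts for the last two terms of \eqref{ineq}.

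The terms with two such indices contribute at most $C\sum_{j\ge2}h_{11j}^2$. Here
$$
h_{11j}=-\sum_{i\ge2}h_{iij}=-\cos^2\theta\,\nabla_j\ell+O(|\Psi||h'|),
$$
and the error is absorbed by $-c|h'|^2$.
\end{proof}

\subsection{A curvature estimate}
The next lemma controls the commutator in \eqref{ineq}. It is the main step of the proof.

\begin{lem}\label{lem:curv}
There is a universal $\ep>0$ with the following property. Suppose that $w(p)\le\ep^2$. Suppose also that, near $p$, the gradient graph of $v\in\M$ is the graph of $Df$ over the unit ball of its tangent plane, with $\|f\|_{C^5(B_1)}\le\ep$. Then $|h(p)|^4\le C\rho(p)$.
\end{lem}

\begin{proof}
Take coordinates $y$ along the eigendirections at $p$, and write $H=D^2f$ and $T=D^3f$. Then $H(0)=0$ and $F(H)=0$. Differentiating the equation, we get
\begin{equation}\label{pde}
\begin{gathered}
|D\Delta f|\le C|H||T|,\qquad |D^2\Delta f|\le C\ep|DT|+C|T|^2,\\
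|\Delta_gT|\le C\big(|T||DT|+|T|^3\big),
\end{gathered}
\end{equation}
where $\Delta$ is the flat Laplacian and $\Delta_g$ acts on components.

Choose an orthonormal frame that depends smoothly on the tangent plane, is standard at $y=0$, and has $e_1$ as its first vector. Inequality \eqref{ineq} holds in any such frame. Put $\sigma=|\Psi(0)|\le C\ep$. Then
\begin{equation}\label{frame}
h=T+O(|H||T|),\qquad \Psi=\Psi(0)+H'+O(\ep|H|).
\end{equation}
For the second identity, note that at a plane with $\Psi=0$ the differential of $\Psi$ is $H\mapsto H'$, by first order perturbation of a multiple eigenvalue. All our planes lie within $C\ep$ of such a plane.

Let $G$ be the Green's function of $\Delta_g$ in $B_1$ with pole $0$. It is comparable to $(1-|y|)|y|^{2-n}$. Let $\|\cdot\|$ be the norm of $L^2(G\,dy)$, let $\bar T$ be the mean of $T$ over $B_{3/4}$, and let $\zeta=1-|y|^2$. Define
$$
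\eta=|\bar T|,\qquad Y^2=\int_{B_1}\zeta^3|DT|^2,\qquad Z=\|h'\|+\eta^2 .
$$
Both $\eta$ and $Z$ are at most $C\ep$.

\smallskip
\textbf{Step 1 (Poincar\'e inequality).} We claim that
\begin{equation}\label{poin}
\sup_{B_{1/2}}|T-\bar T|+\|T-\bar T\|+\|H-\bar Ty\|\le C(Y+\eta^2).
\end{equation}
Put $N=T-\bar T$. The usual Poincar\'e inequality gives $\|N\|_{L^2(B_{3/4})}\le CY$. By \eqref{pde}, $\Delta_g|N|^2\ge-C|N|^2-C\eta^6$, so the local maximum principle bounds the first term. The function $H-\bar Ty$ vanishes at $0$ and has gradient $N$, so it obeys the same bound in $B_{1/2}$. Outside $B_{1/2}$, we apply Hardy's inequality
$$
\int_{1/2}^1(1-r)\varphi^2\,dr\le C\varphi(1/2)^2+C\int_{1/2}^1(1-r)^3\varphi_r^2\,dr
$$
along rays, first to $N$ and then to $H-\bar Ty$. This proves \eqref{poin}. Since $|H|,|T|\le C\ep$, it follows that
\begin{equation}\label{quad}
\big\||T|^2\big\|+\big\||H||T|\big\|\le C\eta^2+C\ep Y .
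\end{equation}

\textbf{Step 2 (Korn-type inequality).} A fourth derivative of $f$ with at most one index equal to $1$ is a component of $DT'$. The others reduce to these by $f_{11}=\Delta f-\sum_{i\ge2}f_{ii}$. Thus \eqref{pde} gives
$$
|DT|\le C|DT'|+C|T|^2 .
$$
Test the equation for $T'$ in \eqref{pde} against $\zeta^3T'$. Since $\zeta\le CG$, we obtain
$$
\int_{B_1}\zeta^3|DT'|^2\le C\|T'\|^2+C\ep^2Y^2+C\big\||T|^2\big\|^2 .
$$
By \eqref{frame}, $\|T'\|\le\|h'\|+C\||H||T|\|$. Using \eqref{quad} and absorbing $\ep Y$, we conclude that
\begin{equation}\label{korn}
Y+\|T'\|+|\bar T'|\le CZ .
\end{equation}

\textbf{Step 3 (the commutator).} Let $\bar S=(\bar T_{1ij})_{i,j\ge2}$. By \eqref{frame},
\begin{align*}
|\Psi-y_1\bar S|&\le\sigma+C\big(|H-\bar Ty|+|\bar T'|+\ep|H|\big),\\
|S-\bar S|&\le C\big(|T-\bar T|+|H||T|\big).
\end{align*}
Write $\Psi\otimes S=y_1\bar S\otimes\bar S+\mathcal E$, where
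$\mathcal E=(\Psi-y_1\bar S)\otimes S+y_1\bar S\otimes(S-\bar S)$.
Since $|S|\le C|T|\le C\ep$, estimates \eqref{poin}--\eqref{korn} give
\begin{equation}\label{err}
\|\mathcal E\|\le C\sigma\eta+C\ep Z .
\end{equation}
The commutator is a linear function of $\Psi\otimes S$ which vanishes on $\bar S\otimes\bar S$. Hence $\|\Psi S-S\Psi\|\le C\|\mathcal E\|$.

The tensor $\bar T$ is determined by $\bar S$, $\bar T'$ and the mean of $D\Delta f$. So \eqref{pde}, \eqref{quad} and \eqref{korn} give $\eta\le C|\bar S|+CZ$. Therefore
\begin{equation}\label{eta}
\eta^2\le C|\bar S|^2+C\ep Z\le C\|\Psi\otimes S\|+C\|\mathcal E\|+C\ep Z .
\end{equation}

\textbf{Step 4 (integration).} Replacing $\ell$ by $1-e^{-C\ell}\ge0$ removes the gradient term from \eqref{ineq}. Green's formula then gives
$$
\|h'\|^2+\|\Psi\otimes S\|^2\le C\ell(p)+C\|\mathcal E\|^2 .
$$
Combining this with \eqref{err} and \eqref{eta}, and using $\eta\le Z^{1/2}$, we find
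$$
Z\le C\ell(p)^{1/2}+C\sigma Z^{1/2}+C\ep Z .
$$
For $\ep$ small, $Z\le C(\ell(p)^{1/2}+\sigma^2)\le C\rho(p)^{1/2}$. Finally, \eqref{poin} and \eqref{korn} give $|h(p)|=|T(0)|\le\eta+CZ\le CZ^{1/2}$.
\end{proof}

Suppose now that $v$ has bounded derivatives near a point where $w$ is small. After a dilation, Lemma \ref{lem:curv} gives $|h|^4\le C\rho$ there. Since $\Psi$ is a smooth function of the tangent plane, \eqref{spectral} and \eqref{ineq} give
$$
\Delta_g\rho\le C|\nabla\ell|+C|\Psi|^2|h|^2,\qquad |\nabla\rho-\nabla\ell|\le C|\Psi|^3|h| .
$$
As $|\Psi|^4\le\rho$, we conclude that
\begin{equation}\label{super}
\Delta_g\rho\le C(|\nabla\rho|+\rho).
\end{equation}
Here the constant and the required smallness of $w$ depend on the derivative bounds. The next lemma makes those bounds universal.

\subsection{Effective estimate}

\begin{lem}\label{lem:scale}
There are universal $w_0,r_0>0$ such that the following holds. If $v\in\M$ is defined in $B_1$, and $0$ is a regular point with $w(0)\le w_0$, then $v$ is smooth in $B_{r_0}$ and $|D^3v|\le1/r_0$ there.
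\end{lem}

\begin{proof}
Suppose not. Then there are $v_j\in\M$, regular at $0$, with $w_j(0)\to0$ and $r_j\to0$. Here $r_j$ is the largest radius $r$ such that $v_j$ is smooth in $B_r$ with $|D^3v_j|\le1/r$.

Rescale so that $r_j=1$, and subtract affine functions. A subsequence converges to an entire $v\in\M$. By Schauder estimates the convergence is smooth in $B_1$, so $w(0)=0$ for $v$. By \eqref{super} and the strong maximum principle, $\rho$ vanishes near $0$. By Lemma \ref{lem:curv}, so does $h$.

The regular set of $v$ is connected and $v$ is analytic there, so $v$ is quadratic. By (R1), $D^3v_j\to0$ uniformly in $B_2$. This contradicts $r_j=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:reg}}]
Apply Lemma \ref{lem:scale} to $\bar u$ in balls of universal radius centered in $\pd U(B_{1/2})$, and decrease $w_0$ if needed. Then \eqref{super} holds with a universal constant at all regular points with $w\le w_0$. Moreover, these points stay a universal distance from the singular set.

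By \eqref{comp}, there is a universal $\rho_0>0$ with $\rho\ge\rho_0$ when $w_0/2\le w\le w_0$. Let $\chi$ be smooth, concave and nondecreasing, equal to the identity near $0$ and constant on $[\rho_0,\infty)$. Define $\rho_*=\chi(\rho)$ at regular points with $w<w_0$, and $\rho_*=\chi(\rho_0)$ elsewhere.

The function $\rho_*$ is smooth, and it is constant near the singular set. It satisfies \eqref{super}, and $cw^2\le\rho_*\le Cw$. Lemma \ref{lem:chain} gives \eqref{goal}, and hence \eqref{est}.

The dimension bound follows from (R2). If $n\le4$, no member of $\M$ is singular, which gives analyticity and \eqref{higher}. If $D^2u\ge-\tan(\vartheta)I$ with $\vartheta<(\pi-\Theta)/n$, we take $K=\tan\vartheta$ and $\phi$ close to $\pi/2-\vartheta$. Then $\Theta-n\phi<-(n-2)\pi/2$, so the rotated equation has a convex level set \cite{Y}. The Evans--Krylov theorem gives universal derivative bounds for $\bar u$, as in \cite[Section 3.2]{MS}.
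\end{proof}

\section{Proof of Theorem \ref{thm:A} (Anisotropic lower bounds) and Theorem \ref{thm:liou} (Liouville)}\label{sec:A}

We take $A=\diag(a_1,\dots,a_n)$ and write $a'=(a_2,\dots,a_n)$.

\subsection{Three alternatives}
Consider the closed convex cone of symmetric $(n-1)\times(n-1)$ matrices
$$
\mathcal C:=\{B:\ \tr(BX^2)\ge0\text{ for all trace free symmetric }X\}.
$$
It is invariant under orthogonal conjugation and under adding nonnegative matrices. A vector $b$ lies in $\mathcal C$ exactly when $\sum b_ix_i^2\ge0$ whenever $\sum x_i=0$. In particular, $b\in\mathcal C$ implies $b_i+b_j\ge0$ for $i\ne j$.

Along a line $B(s)$, put $X=(I+B^2)^{-1/2}\dot B(I+B^2)^{-1/2}$. Then
\begin{equation}\label{line}
\frac{d}{ds}F(B)=\tr X,\qquad \frac{d^2}{ds^2}F(B)=-2\tr(BX^2).
\end{equation}
So $F$ has no local minimum along a line in $\mathcal C+\ep I$. Letting $\ep\to0$, we see that $\mathcal C\cap\{F\ge\Theta-\pi/2\}$ is convex.

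One of the following alternatives holds:
\begin{enumerate}
\item[(I)] $F(a')\ge\Theta-\pi/2$;
\item[(II)] $\mathcal S\subset\mathcal C$;
\item[(III)] some $b\notin\mathcal C$ has $b_i>a_{i+1}$ for all $i$ and $F(b)=\Theta-\pi/2$.
\end{enumerate}
Indeed, suppose that (I) and (II) fail. Take $b\in\mathcal S\setminus\mathcal C$, raise its entries slightly, and move it toward $a'$ until $F(b)=\Theta-\pi/2$. This gives (III).

The set $\mathcal S$ is convex in cases (I) and (II). In case (III), \eqref{line} gives a diagonal line through $b$ along which $F$ has a strict local minimum at $b$. Lowering this line slightly shows that $\mathcal S$ is not convex. We treat (III) in Section \ref{sec:ex}.

\smallskip
Let $u$ be a solution with $D^2u\ge A$. We check the hypothesis of Lemma \ref{lem:rot}. In case (I), it follows from $D^2u_\ep\ge A$. In case (II), consider
$$
\big\{M:\ M|_{e^\perp}\in\mathcal C\text{ and }F(M|_{e^\perp})\ge\Theta-\pi/2\text{ for all unit vectors }e\big\}.
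$$
This set is closed, convex and stable under adding nonnegative matrices. Almost everywhere, the vector $(\lambda_2,\dots,\lambda_n)$ of $u$ lies in $\mathcal S$, so $D^2u$ lies in this set by eigenvalue interlacing. The singular part of $D^2u$ is nonnegative, so $D^2u_\ep$ lies in the set too. Taking $e$ to be a top eigenvector gives $F_-(D^2u_\ep)\ge\Theta-\pi/2$.

Thus $\bar u\in\M$, where $\M$ is now defined by $D^2v\ge\bar A$, and $\bar A$ is the rotation of $A$. In each case we show that cones in $\M$ are quadratic, and then we prove \eqref{goal}.

\subsection{Case (I)}
Here $\beta:=\Theta-F(A)\le\pi/2-\tan^{-1}a_1<\pi$. We may assume $\beta\ge0$, since otherwise there are no solutions.

\smallskip
\textbf{Step 1 (angles relative to $A$).} Rotate the $j$-th complex coordinate by $-\tan^{-1}a_j$. Let $R=(I+A^2)^{1/2}$ and $N>0$. The graph of $M=A+N$ becomes the plane
$$
x=(A+RN^{-1}R)y .
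$$
Its angles $\gamma_i\in(0,\pi)$ are the arccotangents of the eigenvalues of $A+RN^{-1}R$. The quantities $\sum\gamma_i$ and $F(M)-F(A)$ agree modulo $\pi$, are continuous, and tend to $0$ as $N\to0$. So they are equal. Passing to limits, every tangent plane of a member of $\M$ has angles $\gamma_i\ge0$ with $\sum\gamma_i=\beta$.

Let $\delta=(\pi-\beta)/(2n)$, and define
$$
\rho:=\cot(\beta+\delta)+(n-1)\cot\delta-\sum_i\cot(\gamma_i+\delta).
$$
For $a,b\ge0$ with $a+b\le\beta$, we have
$$
\cot(a+\delta)+\cot(b+\delta)\le\cot(a+b+\delta)+\cot\delta,
$$
because $\sin(a+\delta)\sin(b+\delta)-\sin(a+b+\delta)\sin\delta=\sin a\sin b\ge0$. Hence $\rho\ge0$.

We claim that $\rho\le Cw$. Let $M>A$, and let $e$ be a top eigenvector of $M$. By (I) and interlacing,
$$
0\le F(M|_{e^\perp})-F(A|_{e^\perp})\le w+F(M)-\Theta .
$$
When the right side is small, it bounds $c\,|N|_{e^\perp}|$, and hence $c\,\lambda_2(N)$. Passing to the limit $F(M)\to\Theta$, we find that $n-1$ of the $\gamma_i$ are at most $Cw$ when $w$ is small. The claim follows.

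\smallskip
\textbf{Step 2 (superharmonicity).} After a further rotation by $\delta-\pi/2$, the graph near a regular point has a potential with Hessian eigenvalues $\mu_i=-\cot(\gamma_i+\delta)$. Up to a constant, $\rho=\sum\mu_i$.

Since $\sum(\gamma_i+\delta)=\pi-n\delta$, the new phase is negative supercritical. Thus $\sum\mu_ix_i^2\le-c|x|^2$ whenever $\sum x_i=0$; compare \cite{Y}. To see this, let $\gamma_1$ be the largest angle. Then $\mu_i<0$ for $i\ge2$. If $\mu_1>0$, superadditivity of the tangent gives $\sum_{i\ge2}|\mu_i|^{-1}<\mu_1^{-1}$. Now use the Cauchy--Schwarz inequality and compactness. By \eqref{twice},
\begin{equation}\label{strict}
-C|h|^2\le\Delta_g\rho\le-c|h|^2 .
\end{equation}
On a cone, $\rho$ attains its minimum over the regular set. So $\rho$ is constant and $h=0$. By (R3), no member of $\M$ is singular, and $\bar u$ has universal derivative bounds.

\smallskip
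\textbf{Step 3 (effective estimate).} Let $\zeta$ be a cutoff function in a ball of universal radius. Simons' inequality $\Delta_g|h|^2\ge2|\nabla h|^2-C|h|^4$ gives $\Delta_g(\zeta^2|h|^2)\ge-C|h|^2$. By \eqref{strict}, $C\rho-\zeta^2|h|^2$ is superharmonic for $C$ large, and it is nonnegative on the boundary. Hence $|h|^2\le C\rho$, and $|\Delta_g\rho|\le C\rho$.

Along the curve of Lemma \ref{lem:curve}, the Harnack inequality now gives
$$
|h|^2\le C\rho\le e^{C(1+L)}\rho(p_0)\le e^{C(1+L)}w(p_0).
$$
Integrating $|\nabla w|\le C|h|$ along the curve, we obtain
$$
c/(1+L)\le w(p_0)+e^{C(1+L)}w(p_0)^{1/2}.
$$
This proves \eqref{goal}.

\subsection{Case (II)}
For $v\in\M$ we have $\theta_j\ge\tan^{-1}a_j$ and $\sum_{j\ge2}\theta_j\ge\Theta-\pi/2$. In the vector $(\tan\theta_j)_{j\ge2}$, raise the finite entries slightly and replace the infinite ones by large numbers. The result lies in $\mathcal S\subset\mathcal C$. Therefore
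\begin{equation}\label{P}
\sum_j\tan(\theta_j)x_j^2\ge0\quad\text{if }\textstyle\sum x_j=0\text{ and $x$ is supported on }\{j\ge2:\theta_j<\pi/2\}.
\end{equation}

\textbf{Step 1 (the largest angle is a subsolution).} Let a smooth function $\varphi$ touch $\theta_1$ from above at a regular point where $\theta_1$ has multiplicity $m$. By \cite[Lemma 5]{BCD} and \eqref{twice}, we have $h_{ija}=\delta_{ij}\nabla_a\varphi$ for $i,j\le m$, and
$$
\Delta_g\varphi\ge2\sum_{j>m}\sum_a\cot(\theta_1-\theta_j)h_{1ja}^2\ge2\sum_{j>m}\sum_a\tan(\theta_j)h_{1ja}^2 .
$$
The terms with $a\le m$ are at least $-C|\nabla\varphi|^2$. The terms with $a>m$ and $a\ne j$ are nonnegative in pairs, by \eqref{P}.

For the remaining terms, note that $\sum_{j>m}h_{1jj}=-m\nabla_1\varphi$. We add $m\nabla_1\varphi$ to $h_{1nn}$ and apply \eqref{P}. Since $-\tan^{-1}K\le\theta_n\le\Theta/n$, the resulting error is at most $C|h||\nabla\varphi|$. Thus, in the viscosity sense,
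\begin{equation}\label{wsuper}
\Delta_gw\le C|h||\nabla w| .
\end{equation}

\textbf{Step 2 (cones split).} Let $v\in\M$ be a cone. Then $w$ attains its minimum over the regular set, so it is constant by \eqref{wsuper}. Let $\mu_1$ be the constant top eigenvalue of $D^2v$. The function $W=\frac12\mu_1|p|^2-v$ is convex and $2$-homogeneous, and $\det D^2W=0$ almost everywhere.

If $W$ were positive away from the origin, then $DW$ would be onto, contradicting the area formula. So $W$ vanishes along a ray, say in the direction $e$. Convexity gives $W_e\le0$ everywhere. But $W_e$ is the restriction of a linear function to the minimal graph, so it is weakly harmonic. It vanishes at the origin, so $W_e\equiv0$ by the strong maximum principle.

Hence $v=\frac12\mu_1(p\cdot e)^2+v_0$, where $v_0$ is a cone on $e^\perp$ with angles $\theta_2,\dots,\theta_n$. These angles still satisfy \eqref{P} and the bounds on $\theta_n$, which are all that Step 1 used. Repeating the argument, we find that $v$ is quadratic.

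\smallskip
\textbf{Step 3 (effective estimate).} By (R3), no member of $\M$ is singular, so $|h|\le C$ on $\pd U(B_{1/2})$. By \eqref{wsuper}, Lemma \ref{lem:chain} applies with $\rho=w$, and \eqref{goal} follows. This completes the regularity part of Theorem \ref{thm:A}.

\subsection{Liouville theorem}
Under either hypothesis of Theorem \ref{thm:liou}, the function $u$ is semi-convex on $\re^n$. Its rotation is an entire member of a class $\M$ that has no singular members. So the rotation is quadratic, and the gradient graph of $u$ is a plane. \qed

\section{Proof of Theorem \ref{thm:ex} (Sharpness of assumptions)}\label{sec:ex}

The following construction adapts that of \cite{MSa} and \cite[Section 4]{MS}. We use a partial Legendre transform, and the singular set is an explicit paraboloid.

\begin{prop}\label{prop:ex}
Let $b\in\re^{n-1}\setminus\mathcal C$ satisfy $F(b)=\Theta-\pi/2$, and let $\ep,\Lambda>0$. Then \eqref{eq} has a viscosity solution in $B_1$ with
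$$
D^2u\ge\diag(\Lambda,b_1-\ep,\dots,b_{n-1}-\ep),
$$
which is Lipschitz, is not $C^1$, and has non-minimal gradient graph.
\end{prop}

\begin{proof}
\textbf{Step 1.} By \eqref{line}, there is a diagonal matrix $N$ such that $F(b+sN)$ has a non-degenerate minimum at $s=0$. Let $B=\diag(b)-\delta I$, with $\delta>0$ small. Then $F(B+sN)-\Theta+\pi/2$ is negative between two simple zeros $s_-<s_+$, both of size $O(\sqrt\delta)$. For $x'\in\re^{n-1}$, define
$$
\Phi(s,x')=\tfrac12\,x'\cdot(B+sN)x',\qquad q=F(D^2\Phi)-\Theta+\pi/2 .
$$
For small $x'$, we have $q<0$ in a strip $s_-(x')<s<s_+(x')$. Its boundary consists of two analytic hypersurfaces $\Gamma_\pm$, on which $q=0$ and $\pm q_s>0$.

\smallskip
\textbf{Step 2.} Near $\Gamma_\pm$, use the Cauchy--Kovalevskaya theorem to solve $F(D^2f)=\Theta-\pi/2$ with the Cauchy data of $\Phi$. Since $q=0$ on $\Gamma_\pm$, the Hessians agree there. Thus $f-\Phi=\kappa\,(s-s_\pm(x'))^3$ with $\kappa$ analytic.

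Differentiating the equation in $s$ gives $6\kappa F^{ab}\nu_a\nu_b=-q_s$ on $\Gamma_\pm$, where $\nu=D(s-s_\pm)$. So $\pm\kappa<0$. Since $\Phi_{ss}=0$, it follows that $f_{ss}<0$ just outside the strip.

Set $f=\Phi$ inside the strip. Then $f$ is $C^2$ and concave in $s$. It satisfies $F(D^2f)\le\Theta-\pi/2$, with equality outside the strip.

\smallskip
\textbf{Step 3.} Define
$$
u(x_1,x')=\max_s\big(sx_1+f(s,x')\big),
$$
where $s$ ranges over an interval slightly larger than $[s_-,s_+]$. Define $u_j$ in the same way from $f-s^2/j$. For $x$ small and $j$ large, the maximizers are interior, and $u_j\to u$ uniformly. Wherever $f_{ss}<0$ at the maximizer,
\begin{equation}\label{partial}
D^2u=\diag(0,f_{x'x'})+|f_{ss}|^{-1}\xi\otimes\xi,\qquad \xi=(1,f_{sx'}),
\end{equation}
and $F(D^2u)=\pi/2+F(D^2f)$. The last identity holds modulo $\pi$, because the two gradient graphs differ by a quarter turn in one complex coordinate. It holds exactly for diagonal Hessians, and hence in general by continuity.

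Applying these formulas to $u_j$, we see that each $u_j$ is a $C^2$ supersolution. So $u$ is a supersolution. Off the paraboloid $\{x_1+\frac12x'\cdot Nx'=0\}$, the maximizer lies outside the strip, and $u$ is an analytic solution. On the paraboloid, every $s$ in the strip is a maximizer. There $u$ has a convex corner and cannot be touched from above. Hence $u$ is a Lipschitz viscosity solution which is not $C^1$.

By taking $\delta$ and then the neighborhoods small, we make $f_{x'x'}$ close to $\diag(b)$, $\xi$ close to $(1,0)$, and $|f_{ss}|$ small. Then \eqref{partial} gives the required lower bound for $u_j$, and so for $u$. The gradient graph of $u$ contains a rotated copy of the graph of $D\Phi$ over the strip. The phase is not constant there, so the graph is not minimal. A quadratic rescaling puts the example in $B_1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ex}}]
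Since $\Theta<\pi/2$, any $b$ with $F(b)=\Theta-\pi/2$ has two entries with negative sum. So $b\notin\mathcal C$.

If $k=n$, take $b=-\tan(\theta)(1,\dots,1)$ and $\Lambda$ large in Proposition \ref{prop:ex}.

If $k\le n-1$, then $\Theta>(n-2k+2)\pi/2$. Let $b$ have $k-1$ entries equal to $-R$ and $n-k$ entries equal to $kR$. Then $P_k(b)>0$. For $R$ large, $F(b)$ is close to $(n-2k+1)\pi/2<\Theta-\pi/2$. Raise all the entries until $F(b)=\Theta-\pi/2$, and apply Proposition \ref{prop:ex} with $\ep$ small and $\Lambda$ large.
\end{proof}

Finally, in case (III) of Section \ref{sec:A}, we apply Proposition \ref{prop:ex} with $\Lambda>|a_1|$ and $\ep<\min_i(b_i-a_{i+1})$. This gives a singular solution with $D^2u\ge A$, and completes the proof of Theorem \ref{thm:A}.

\end{document}
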